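\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{strategy}{Strategy}
\newtheorem{algo}{Algorithm}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\amp}{amp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Curvature-free iteration-complexity and convergence of the steepest descent method for multiobjective optimization on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multiobjective steepest descent method for convex objectives with $L$-Lipschitz gradients on an arbitrary complete Riemannian manifold. For stepsizes in a compact subinterval of $(0,2/L)$, we prove that the iterates converge to a weak Pareto optimal point, provided some point dominates all of them. The steepest descent direction at the $N$-th iterate then has norm $O(1/N)$, with an explicit constant that does not depend on the manifold. No curvature bound is assumed. For one objective and stepsize $1/L$, the optimality gap is at most $3.05\,LR^2/(N+1)$, where $R$ is the initial distance to a minimizer. The results extend to adaptive and Armijo-type stepsizes once one computable test is added to the line search. A three-dimensional example shows that the threshold $2/L$ is sharp and that the additional test cannot be omitted.

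\noindent{\bf AMS} subject classification: 90C29, 90C25, 65K05, 53C22.
\end{abstract}

\section{Introduction}

In multiobjective optimization, several functions $f_1,\ldots,f_m$ on a set $\M$ are to be decreased simultaneously. The steepest descent method of Fliege and Svaiter \cite{FS} does this by moving from $p_k$ along a common descent direction $v_k$, whose norm measures how far $p_k$ is from Pareto criticality. Its Euclidean iteration-complexity was studied in \cite{FVV}. It was carried over to Riemannian manifolds in \cite{BFO}, where full convergence was proved under nonnegative curvature.

Ferreira, Louzeiro and Prudente \cite{FLP} treated sectional curvature bounded below by $\kappa<0$, with Lipschitz, adaptive and Armijo-type stepsizes. Their main complexity theorem concerns convex objectives with Lipschitz gradients. For a point $q$ that dominates all iterates, it gives
\begin{equation}\label{eq:old}
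\min_{0\le k\le N}\|v_k\|\le\left(\frac{2\left(d^2(p_0,q)+\mathcal K\rho\right)}{\nu\xi^2}\right)^{1/2}\frac1N .
\end{equation}
Here $\nu$ is the sufficient decrease parameter, $\xi$ is a lower bound for the stepsizes, and $\rho$ is proportional to the initial gap in function values. The constant $\mathcal K\ge 1$ grows exponentially with $\sqrt{|\kappa|\rho}$.

Curvature also enters the known bounds for $m=1$; see \cite{ZS,FLP0} and, for a recent treatment, \cite{ZhS}. The best fully quantified bounds that we know are due to Mart\'inez-Rubio, Roux and Pokutta \cite{MRP}. Let $R$ be the initial distance to a minimizer and $\zeta=R\sqrt{|\kappa|}\coth(R\sqrt{|\kappa|})$. They show that gradient descent with stepsize $1/L$ stays within distance $O(\zeta R)$ of the minimizer and has gap $O(\zeta^2LR^2/N)$. With a stepsize of order $1/(\zeta L)$, they obtain $O(R)$ and $O(\zeta LR^2/N)$. The Euclidean orders $O(R)$ and $O(LR^2/N)$ are known under nonnegative curvature \cite{BFM} and in hyperbolic space \cite{MRP}. Whether an efficient method attains both on general manifolds is posed as an open problem in \cite{MRP}.

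Other results that avoid a curvature bound change the hypotheses or the method. They concern strongly convex functions \cite{Shu}, horospherically convex functions \cite{CK}, or proximal steps \cite{Bac,MRP}. The global convergence theorems of \cite{WWLY,WWL} need no curvature bound, but assume that the iterates have a cluster point.

This paper has two goals. The first is to remove the curvature from \eqref{eq:old}, both as a hypothesis and from the constant, and to replace the best iterate by the last one. For example, with stepsize $1/L$ and $R=d(p_0,q)$, we prove on \emph{every} complete manifold that
\[
\|v_N\|\le\frac{3.5\,LR}{N+1},\qquad \min_{i}\,[f_i(p_N)-f_i(q)]\le\frac{3.05\,LR^2}{N+1},\qquad d(p_N,q)\le 2.5\,R .
\]
We also prove that the iterates converge and that $\|v_N\|=o(1/N)$. Taking $m=1$ shows that plain gradient descent answers the question of \cite{MRP} for smooth convex minimization. The results cover stepsizes in any compact subinterval of $(0,2/L)$. They also cover adaptive and Armijo-type stepsizes with arbitrary parameters, after one test that does not involve $L$ is added to the line search.

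The second goal is to show that this qualification is necessary. We construct a smooth convex problem on which the unmodified adaptive and Armijo-type rules accept a constant stepsize just above $2/L$, the iterates go to infinity, and $N\min_{k\le N}\|v_k\|\to\infty$.

Our potential function has the form used by Taylor and Bach \cite{TB} for Euclidean gradient descent. The new ingredient is the treatment of the distance term. We use no comparison theorem. Instead, we bound the growth of the distance to $q$ by the variation of the gradient along the step, and we offset this variation against the decrease of $\|v_k\|^2$.

Section~\ref{sec:pre} fixes notation and proves two estimates along geodesics. Section~\ref{sec:sd} describes the method, whose convergence and complexity are analyzed in Sections~\ref{sec:asym} and~\ref{sec:comp}. The examples showing sharpness are in Section~\ref{sec:ex}, and Section~\ref{sec:con} contains final remarks.

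\section{Notations and Auxiliary Concepts}\label{sec:pre}

Our reference for Riemannian geometry is \cite{dC}. \emph{Throughout, $\M$ is a connected, complete, finite-dimensional Riemannian manifold, and nothing is assumed about its curvature.} We write $d$ for the distance and $P_{\gamma,a,b}$ for parallel transport along $\gamma$ from $\gamma(a)$ to $\gamma(b)$.

A function $f:\M\to\R$ is \emph{convex} if it is convex along every geodesic. A differentiable $f$ has \emph{$L$-Lipschitz gradient} if
\[
\|P_{\gamma,1,0}\grad f(\gamma(1))-\grad f(\gamma(0))\|\le L\|\gamma'(0)\|
\]
for every geodesic $\gamma:[0,1]\to\M$. In that case, integration gives
\begin{equation}\label{eq:desc}
f(\exp_p v)\le f(p)+\langle\grad f(p),v\rangle+\tfrac L2\|v\|^2 .
\end{equation}

The first lemma is a geodesic form of the Baillon--Haddad inequality \cite{BH}. This form appears in \cite{Park} in connection with generalized geodesic convexity. We give a proof under our hypotheses, which do not include second derivatives.

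\begin{lemma}\label{lem:coco}
Let $f$ be convex with $L$-Lipschitz gradient. For $p\in\M$ and $v\in T_p\M$, put $\gamma(s)=\exp_p(sv)$ and
\[
E(s):=P_{\gamma,s,0}\grad f(\gamma(s))-\grad f(p).
\]
Then $\|E(s)\|^2\le Ls\,\langle E(s),v\rangle$ for all $s\ge0$.
\end{lemma}
\begin{proof}
The field $\grad f$ is locally Lipschitz in charts. By Rademacher's theorem, it is differentiable outside a null Borel set $\mathcal Z$. At a point outside $\mathcal Z$, the operator $\hess f=\nabla\grad f$ is self-adjoint, by the symmetry of second Fr\'echet derivatives. Convexity and the Lipschitz condition place its eigenvalues in $[0,L]$. Hence $\|\hess f\,w\|^2\le L\langle\hess f\,w,w\rangle$ for every tangent vector $w$ at such a point.

At each fixed time, the geodesic flow is a diffeomorphism of $T\M$, so it preserves null sets. By Fubini's theorem, for almost every $(p,v)\in T\M$ we have $\gamma(s)\notin\mathcal Z$ for almost every $s$. For such $(p,v)$, the Lipschitz map $E$ satisfies $E'(s)=P_{\gamma,s,0}\hess f\,\gamma'(s)$ almost everywhere. Therefore
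\[
\|E(s)\|^2\le s\int_0^s\|E'\|^2\le Ls\int_0^s\langle E',v\rangle=Ls\,\langle E(s),v\rangle .
\]
The two ends of this inequality are continuous in $(p,v)$, so it holds for all $(p,v)$.
\end{proof}

The next lemma replaces the comparison inequality used in \cite{FLP}.

\begin{lemma}\label{lem:dist}
In the setting of Lemma~\ref{lem:coco}, let $v=-\grad f(p)$, $q\in\M$ and $D(s):=d(\gamma(s),q)$. Then $D$ is Lipschitz and, for almost every $s\geq 0$,
\[
(D^2)'(s)\le-2\,[f(\gamma(s))-f(q)]+2\|E(s)\|\,D(s).
\]
\end{lemma}
\begin{proof}
The triangle inequality shows that $D$ is Lipschitz. Let $\beta:[0,1]\to\M$ be a minimizing geodesic from $\gamma(s)$ to $q$. Take a variation of $\beta$ that fixes $q$ and moves the initial point along $\gamma$. The energy of a curve on $[0,1]$ is at least the squared distance between its endpoints, with equality for $\beta$. By the first variation formula, the upper right derivative of $D^2$ at $s$ is thus at most $-2\langle\gamma'(s),\beta'(0)\rangle$. Now
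\[
-\gamma'(s)=\grad f(\gamma(s))-P_{\gamma,0,s}E(s).
\]
Since $\|\beta'(0)\|=D(s)$, and $\langle\grad f(\gamma(s)),\beta'(0)\rangle\le f(q)-f(\gamma(s))$ by convexity, the claim follows.
\end{proof}

\section{Steepest Descent for Multiobjective Optimization}\label{sec:sd}

\emph{In this section $F=(f_1,\ldots,f_m):\M\to\R^m$, and each $f_i$ is convex with $L$-Lipschitz gradient, where $L>0$.} The symbols $\preceq$ and $\prec$ denote componentwise inequalities, and $\mathbf 1=(1,\ldots,1)$. A point $p$ is \emph{weak Pareto optimal} if no $q$ satisfies $F(q)\prec F(p)$. For $\mu$ in the unit simplex $\Delta\subset\R^m$, the function $f_\mu:=\sum_i\mu_if_i$ is again convex with $L$-Lipschitz gradient.

The \emph{steepest descent direction} $v_p$ is the minimizer of $\max_i\langle\grad f_i(p),v\rangle+\frac12\|v\|^2$ over $T_p\M$. Equivalently, $-v_p$ is the element of least norm in the convex hull of the gradients $\grad f_i(p)$; see \cite{FS,BFO}. Thus
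\begin{equation}\label{eq:vp}
\|v_p\|=\min_{\mu\in\Delta}\|\grad f_\mu(p)\|,\qquad \langle\grad f_i(p),v_p\rangle\le-\|v_p\|^2\quad(i=1,\ldots,m),
\end{equation}
and $v_p=-\grad f_\mu(p)$ for each minimizing $\mu$. In particular, $p\mapsto\|v_p\|$ is continuous. We measure function values by
\[
\Phi_q(p):=\min_i\,[f_i(p)-f_i(q)]=\min_{\mu\in\Delta}\,[f_\mu(p)-f_\mu(q)].
\]
The supremum of $\Phi_q(p)$ over $q$ is the merit function studied in \cite{TFY}.

\begin{lemma}\label{lem:gap}
For all $p,q\in\M$ we have $\Phi_q(p)\le\|v_p\|\,d(p,q)$. A point $q$ is weak Pareto optimal if and only if $v_q=0$. In that case,
\[
\|v_p\|\le L\,d(p,q),\qquad \Phi_q(p)\le\tfrac L2\,d^2(p,q)\qquad(p\in\M).
\]
\end{lemma}
\begin{proof}
The first inequality follows from the convexity of $f_\mu$, where $v_p=-\grad f_\mu(p)$. It shows that a point with zero steepest descent direction is weak Pareto optimal. Conversely, a nonzero $v_q$ is a descent direction for every $f_i$, by \eqref{eq:vp}. Finally, if $v_q=0$, choose $\mu$ with $\grad f_\mu(q)=0$. Apply the Lipschitz condition and \eqref{eq:desc} to $f_\mu$ along a minimizing geodesic from $q$ to $p$.
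\end{proof}

\begin{algo}\label{alg}
Choose $p_0\in\M$. For $k=0,1,\ldots$, compute $v_k:=v_{p_k}$ and $\mu^k\in\Delta$ with $v_k=-\grad f_{\mu^k}(p_k)$. Stop if $v_k=0$. Otherwise let $\gamma_k(s):=\exp_{p_k}(sv_k)$, select $t_k>0$, and set $p_{k+1}:=\gamma_k(t_k)$.
\end{algo}

To describe the stepsizes, put
\[
h_k(t):=\langle\grad f_{\mu^k}(\gamma_k(t)),\gamma_k'(t)\rangle+\|v_k\|^2 .
\]
Then $h_k(0)=0$, and $h_k$ is nondecreasing by convexity. For $\nu\in(0,1)$ we consider two tests on a stepsize $t$:
\begin{align}
F(\gamma_k(t))&\preceq F(p_k)-\nu t\|v_k\|^2\,\mathbf 1,\tag{A}\label{A}\\
\|v_{\gamma_k(t)}\|^2&\le\|v_k\|^2-2\nu\,h_k(t).\tag{B}\label{B}
\end{align}
Test \eqref{A} is the usual sufficient decrease condition. Test \eqref{B} uses only the gradients and the velocity of $\gamma_k$ at the trial point.

\begin{lemma}\label{lem:tests}
Both \eqref{A} and \eqref{B} hold for $0<t\le2(1-\nu)/L$.
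\end{lemma}
\begin{proof}
Test \eqref{A} follows from \eqref{eq:desc} and \eqref{eq:vp}. For \eqref{B}, apply Lemma~\ref{lem:coco} to $f_{\mu^k}$ and $\gamma_k$. Since $\langle E(t),v_k\rangle=h_k(t)$, we get from \eqref{eq:vp} that
\[
\|v_{\gamma_k(t)}\|^2\le\|\grad f_{\mu^k}(\gamma_k(t))\|^2=\|E(t)-v_k\|^2\le\|v_k\|^2-(2-Lt)\,h_k(t).\qedhere
\]
\end{proof}

\begin{strategy}[Lipschitz stepsize]\label{s1}
Fix $0<\xi\le\tau<2/L$ and take any $t_k\in[\xi,\tau]$. Put $\nu:=1-L\tau/2$.
\end{strategy}

\begin{strategy}[adaptive stepsize]\label{s2}
Fix $\nu,\eta\in(0,1)$ and $t_{-1}=\tau>0$. Take $t_k=\eta^it_{k-1}$, with the least integer $i\ge0$ for which \eqref{A} and \eqref{B} hold.
\end{strategy}

\begin{strategy}[Armijo-type stepsize]\label{s3}
Fix $\nu\in(0,1)$, $0<t_{\min}\le\tau$ and $0<\eta_1\le\eta_2<1$. Start from any trial value in $[t_{\min},\tau]$. Multiply it by factors in $[\eta_1,\eta_2]$ until \eqref{A} and \eqref{B} hold, and call the result $t_k$.
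\end{strategy}

By Lemma~\ref{lem:tests}, the line searches terminate. In all three strategies, $t_k$ satisfies \eqref{A}, \eqref{B} and $\xi\le t_k\le\tau$, where
\[
\xi:=\min\{\tau,\,2\eta(1-\nu)/L\}\ \text{ for Strategy~\ref{s2}},\qquad
\xi:=\min\{t_{\min},\,2\eta_1(1-\nu)/L\}\ \text{ for Strategy~\ref{s3}}.
\]
In particular, $F(p_k)$ and $\|v_k\|$ are nonincreasing.

\begin{remark}\label{rem:strat}
The Lipschitz stepsize of \cite{FLP} is contained in Strategy~\ref{s1} with $\tau=1/L$. The other two rules of \cite{FLP} are Strategies~\ref{s2} and~\ref{s3} without test \eqref{B}. When $\tau<2/L$, these unmodified rules are also instances of Strategy~\ref{s1}, so all our results apply to them. When $\tau>2/L$ they can fail, as Theorem~\ref{th:counter} shows.
\end{remark}

If the algorithm stops, it does so at a weak Pareto optimal point. \emph{We therefore assume that $v_k\ne0$ for all $k$.}

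\subsection{Asymptotic Convergence Analysis}\label{sec:asym}

Fix any $c>0$ with $2\nu^2c\ge(1-2\nu)\tau$. This number is used only in the analysis. Define
\begin{equation}\label{eq:const}
S_k:=c+\sum_{j=0}^{k-1}t_j,\qquad \mathcal C:=\exp\left(\frac{2L\tau^2}{9\nu^2c}\right),
\end{equation}
and, for $q\in\M$,
\[
V_k(q):=d^2(p_k,q)+2S_k\Phi_q(p_k)+\nu S_k^2\|v_k\|^2 .
\]
The following estimate is the core of the paper.

\begin{lemma}\label{lem:step}
Suppose that $t_k\le\tau$ satisfies \eqref{A} and \eqref{B}, and that $F(q)\preceq F(p_{k+1})$. Then
\[
V_{k+1}(q)\le\exp\left(\frac{2Lt_k^3}{9\nu^2S_kS_{k+1}}\right)V_k(q).
\]
\end{lemma}
\begin{proof}
Write $t=t_k$, $f=f_{\mu^k}$, $a=\|v_k\|^2$, $H=h_k(t)\geq 0$ and $\Phi_j=\Phi_q(p_j)$. The hypotheses give
\begin{equation}\label{eq:AB}
\Phi_{k+1}\ge0,\qquad\Phi_k\ge\Phi_{k+1}+\nu ta,\qquad a\ge\|v_{k+1}\|^2+2\nu H\ge2\nu H .
\end{equation}
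Let $E$ and $D$ be as in Lemmas~\ref{lem:coco} and~\ref{lem:dist}, for $f$ and $\gamma_k$. On $[0,t]$ we have $h_k\le H$ and $(f\circ\gamma_k)'=h_k-a$. Hence, for $s\in[0,t]$,
\[
\|E(s)\|^2\le LsH,\qquad f(\gamma_k(s))-f(q)\ge\Phi_{k+1}+(t-s)(a-H).
\]
Introduce the weight $w(s):=3\nu^2S_kS_{k+1}t^{-3/2}\sqrt s$. It satisfies
\begin{equation}\label{eq:w}
\int_0^tw(s)\,ds=2\nu^2S_kS_{k+1},\qquad\int_0^t\frac{Ls}{w(s)}\,ds=\frac{2Lt^3}{9\nu^2S_kS_{k+1}} .
\end{equation}
Since $2\sqrt{LsH}\,D\le wH+(Ls/w)D^2$, Lemma~\ref{lem:dist} gives, almost everywhere on $(0,t)$,
\[
(D^2)'\le-2\Phi_{k+1}-2(t-s)(a-H)+wH+\frac{Ls}{w}D^2 .
\]
Define
\begin{align*}
Z(s)&:=2S_k\Phi_k+\nu S_k^2a+(2ts-s^2)(a-H)-H\int_0^sw,\\
Y(s)&:=D^2(s)+2s\Phi_{k+1}+Z(s).
\end{align*}
Then $Y$ is Lipschitz on $[0,t]$, $Y(0)=V_k(q)$, and
\begin{equation}\label{eq:Y}
Y'\le\frac{Ls}{w}D^2\quad\text{almost everywhere.}
\end{equation}

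We next estimate $Z$. By \eqref{eq:AB}, \eqref{eq:w} and $S_{k+1}=S_k+t$,
\begin{align*}
Z(t)&\ge2S_k\Phi_{k+1}+\nu S_{k+1}^2a+(1-\nu)t^2a-t^2H-2\nu^2S_kS_{k+1}H\\
&\ge2S_k\Phi_{k+1}+\nu S_{k+1}^2\|v_{k+1}\|^2+H\left[2\nu^2S_{k+1}t+2\nu(1-\nu)t^2-t^2\right]\\
&=2S_k\Phi_{k+1}+\nu S_{k+1}^2\|v_{k+1}\|^2+Ht\left[2\nu^2S_k-(1-2\nu)t\right].
\end{align*}
The last bracket is nonnegative by the choice of $c$. Therefore $Z(t)\ge0$ and $Y(t)\ge V_{k+1}(q)$.

We also have $Z(0)\ge0$. On $[0,t]$, the function $Z$ is concave if $a\ge H$, because $w$ is increasing, and it is nonincreasing if $a<H$. In both cases $Z\ge0$ on $[0,t]$, so $D^2\le Y$. Thus \eqref{eq:Y} gives $Y'\le(Ls/w)Y$, and Gronwall's inequality with \eqref{eq:w} completes the proof.
\end{proof}

\begin{proposition}\label{prop:master}
Suppose that every $t_k$ is at most $\tau$ and satisfies \eqref{A} and \eqref{B}. If $N\geq 0$ and $F(q)\preceq F(p_N)$, then the three terms of $V_N(q)$ are nonnegative, and
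\[
V_N(q)\le\mathcal C\,V_0(q)\le\mathcal C\,\big(d(p_0,q)+c\|v_0\|\big)^2 .
\]
\end{proposition}
\begin{proof}
Since $F(p_k)$ is nonincreasing, Lemma~\ref{lem:step} applies for $k=0,\ldots,N-1$. The first inequality follows from
\[
\sum_{k<N}\frac{t_k^3}{S_kS_{k+1}}\le\tau^2\sum_{k<N}\left(\frac1{S_k}-\frac1{S_{k+1}}\right)\le\frac{\tau^2}{c}.
\]
The second follows from $\Phi_q(p_0)\le\|v_0\|\,d(p_0,q)$ and $\nu<1$.
\end{proof}

As in \cite{FLP}, \emph{we assume in the rest of Section~\ref{sec:sd} that the set}
\[
\A:=\{q\in\M:\ F(q)\preceq F(p_k)\text{ for all }k\}
\]
\emph{is nonempty.} This is necessary for convergence, because every cluster point of $\{p_k\}$ lies in $\A$. For $m=1$, it holds whenever a minimizer exists.

\begin{theorem}\label{th:conv}
With any of Strategies~\ref{s1}, \ref{s2} and~\ref{s3}, the sequence $\{p_k\}$ converges to a point $\bar p\in\A$, and every point of $\A$ is weak Pareto optimal. Moreover,
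\[
\lim_{N\to\infty}N\|v_N\|=0,\qquad\lim_{N\to\infty}N\,\Phi_{\bar p}(p_N)=0 .
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:master} with some $q\in\A$. Since $S_N\ge\xi N$, the sequence $\{p_k\}$ is bounded and $\|v_k\|\to0$. By the Hopf--Rinow theorem there is a cluster point $\bar p$. It belongs to $\A$ and satisfies $v_{\bar p}=0$, so it is weak Pareto optimal. Every $q\in\A$ satisfies $F(q)\preceq F(\bar p)$, so it is weak Pareto optimal as well.

Now apply Proposition~\ref{prop:master} to the sequence started at $p_k$, with $q=\bar p$. For $N\ge k$ we obtain
\[
d^2(p_N,\bar p)+2\xi(N-k)\Phi_{\bar p}(p_N)+\nu\xi^2(N-k)^2\|v_N\|^2\le\mathcal C\big(d(p_k,\bar p)+c\|v_k\|\big)^2 .
\]
The right-hand side is arbitrarily small for suitable $k$. Letting $N\to\infty$ with $k$ fixed proves that $p_N\to\bar p$ and gives both limits.
\end{proof}

For one objective in Euclidean space, the rate $o(1/N)$ for function values is known; see \cite{LW}.

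\subsection{Iteration-Complexity Analysis}\label{sec:comp}

We can now state the main result. Its constant depends only on $L$ and the parameters of the strategy.

\begin{theorem}\label{th:main}
Use any of Strategies~\ref{s1}, \ref{s2} and~\ref{s3}, and put $\Gamma:=\mathcal C\,(1+Lc+\nu L^2c^2)$, with $c$ and $\mathcal C$ as in \eqref{eq:const}. Let $q\in\A$ and $R:=d(p_0,q)$. Then, for every $N\ge0$,
\begin{equation}\label{eq:main}
d^2(p_N,q)+2S_N\Phi_q(p_N)+\nu S_N^2\|v_N\|^2\le\Gamma R^2 .
\end{equation}
In particular,
\[
\|v_N\|\le\sqrt{\frac\Gamma\nu}\,\frac{R}{c+\xi N},\qquad
\Phi_q(p_N)\le\frac{\Gamma R^2}{2(c+\xi N)},\qquad d(p_N,q)\le\sqrt\Gamma\,R .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{th:conv}, the point $q$ is weak Pareto optimal. Lemma~\ref{lem:gap} then gives $V_0(q)\le(1+Lc+\nu L^2c^2)R^2$. It remains to apply Proposition~\ref{prop:master} and use $S_N\ge c+\xi N$.
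\end{proof}

\begin{corollary}\label{cor:main}
Let $\xi\le t_k\le1/L$ for all $k$, let $q\in\A$, and put $R:=d(p_0,q)$. Then, for every $N\geq 0$,
\[
\|v_N\|\le\frac{3.5\,LR}{1+L\xi N},\qquad\Phi_q(p_N)\le\frac{3.05\,LR^2}{1+L\xi N},\qquad d(p_N,q)\le2.47\,R .
\]
In particular, if $m=1$, $q$ minimizes $f=f_1$ and $t_k=1/L$, then
\[
f(p_N)-f(q)\le\frac{3.05\,LR^2}{N+1},\qquad\|\grad f(p_N)\|\le\frac{3.5\,LR}{N+1}.
\]
\end{corollary}
\begin{proof}
Take $\tau=c=1/L$ and $\nu=1/2$. Then $\Gamma=\frac52e^{8/9}<6.1$.
\end{proof}

For these stepsizes, the right-hand side of \eqref{eq:old} is at least $2R/(\xi N)$. Our bound therefore never exceeds it by more than a factor $7/4$. As $\kappa\to-\infty$, the bound \eqref{eq:old} tends to infinity, while ours does not change.

\begin{remark}\label{rem:local}
In \cite{MRP}, convexity and smoothness are required only on a ball around the minimizer. The scalar part of Corollary~\ref{cor:main} localizes in the same way. Let $R>0$, and assume convexity and the Lipschitz condition only along geodesic segments in the open ball of center $q$ and radius $5R$.

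Suppose inductively that Lemma~\ref{lem:step} holds for the steps before the $k$-th. The estimate $V_0(q)\le\frac52R^2$ is unchanged, so $d(p_k,q)\le2.47R$. Since $\|v_k\|\le L\,d(p_k,q)$, the segment $\gamma_k([0,1/L])$ stays within distance $4.94R$ of $q$. So do the minimizing geodesics from its points to $q$. The proofs of Lemmas~\ref{lem:coco}, \ref{lem:dist}, \ref{lem:tests} and~\ref{lem:step} use $f$ only near these curves, so the induction continues.
\end{remark}

Without test \eqref{B}, a slower curvature-free rate remains. It applies to all three rules of \cite{FLP} with arbitrary parameters. It improves the rate $O(N^{-1/2})$ that is obtained there without a curvature bound or convexity.

\begin{proposition}\label{prop:noB}
Suppose only that every $t_k$ satisfies \eqref{A} and $t_k\ge\xi>0$. Let $q\in\A$, $R:=d(p_0,q)$ and $\Phi_k:=\Phi_q(p_k)$. Then, for $N\geq 1$,
\[
\Phi_N\le\Phi_0\left(1+\frac{(2+\nu)\xi\Phi_0}{R^2}\,N\right)^{-\nu/(2+\nu)},\qquad
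\min_{k\le N}\|v_k\|^2\le\frac{2\Phi_{\lceil N/2\rceil}}{\nu\xi N}.
\]
Hence $\min_{k\le N}\|v_k\|=O\big(N^{-(1+\nu)/(2+\nu)}\big)$.
\end{proposition}
\begin{proof}
By \eqref{A}, we have $0\le\Phi_{k+1}\le\Phi_k-\nu t_k\|v_k\|^2$. Thus $\Phi_k>0$ and $d_k:=d(p_k,q)>0$. Summing over $k=\lceil N/2\rceil,\ldots,N$ gives the second inequality.

Put $x_k=t_k\|v_k\|/d_k$. Since $\|v_k\|\ge\Phi_k/d_k$ by Lemma~\ref{lem:gap}, we have $\Phi_{k+1}\le(1-\nu x_k)\Phi_k$. Also $d_{k+1}\le(1+x_k)d_k$. Because $(1+x_k)^\nu\le 1+\nu x_k$, the product $\Phi_kd_k^\nu$ is nonincreasing. With $z_k=\Phi_k/\Phi_0$ and $\ell=1+2/\nu$, it follows that
\[
\|v_k\|\ge\frac{\Phi_0}{R}\,z_k^{1+1/\nu},\qquad z_{k+1}\le z_k-\frac{\nu\xi\Phi_0}{R^2}\,z_k^{1+\ell}.
\]
Convexity of $z\mapsto z^{-\ell}$ now gives $z_{k+1}^{-\ell}\ge z_k^{-\ell}+\ell\nu\xi\Phi_0/R^2$. Summing proves the first inequality.
\end{proof}

\section{Examples}\label{sec:ex}

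The first example is the Huber function, a standard worst case for gradient descent \cite{DT}. It shows that, for $t_k=1/L$, the bound on $\|v_N\|$ in Corollary~\ref{cor:main} is optimal up to the factor $3.5$.

\begin{example}
Let $\M=\R$, $m=1$, $p_0=R$, $q=0$ and $r=R/(N+1)$. Let $f(x)=Lx^2/2$ for $|x|\le r$, and $f(x)=Lr|x|-Lr^2/2$ otherwise. With $t_k=1/L$ we get $p_N=r$, so $\|v_N\|=LR/(N+1)$.
\end{example}

The rest of this section shows that sufficient decrease alone gives neither Theorem~\ref{th:conv} nor Theorem~\ref{th:main}. In our construction, the iterates zigzag across a narrow valley. Negative curvature pushes each crossing sideways, always in the same direction.

The construction has parameters $\sigma\in(0,1/4]$, $b\ge2$ and $\varepsilon\in(0,1]$. The symbol $C_b$ denotes a constant that depends only on $b$ and may change from line to line. On $\R^2$, with points $x=(r,\theta)$, define
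\begin{gather*}
g_0:=dr^2+\psi(r)^2d\theta^2,\qquad\psi(r):=\big(r^2+b^2(1+r^2)^{3/4}\big)^{1/2},\\
\omega(\theta):=(1+e^{\theta/b})^{-b^2},\qquad f_0(x):=\frac\varepsilon b\,r^2\omega(\theta),\qquad\lambda(x):=\varepsilon\sqrt{1+r^2}\,\omega(\theta).
\end{gather*}
For objects on $\R^2$, the norm $|\cdot|$, the dot product, gradients and covariant derivatives refer to $g_0$. Components refer to the orthonormal frame $e_1=\partial_r$, $e_2=\psi^{-1}\partial_\theta$. Let
\[
Q_0:=\sigma\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix},\qquad Q:=\lambda^{-2}Q_0,
\]
regarded both as operators and as bilinear forms. The eigenvalues of $Q_0$ are $\sigma_1=\sigma/2$ and $\sigma_2=3\sigma/2$. Finally, on $\R^3$ with points $(x,y)$, put
\begin{equation}\label{eq:ex}
g:=g_0+y^2Q+dy^2,\qquad f(x,y):=f_0(x)+\tfrac12y^2 .
\end{equation}
The metric $g$ dominates the Euclidean metric, so it is complete. The function $f$ attains its minimum $0$ where $r=y=0$.

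\begin{lemma}\label{lem:geom}
Given $\sigma$ and $b$, for all sufficiently small $\varepsilon$ we have $0\le\hess f\le(1+2\sqrt\sigma)\,g$. Hence $f$ is convex on $(\R^3,g)$ and has $(1+2\sqrt\sigma)$-Lipschitz gradient.
\end{lemma}
\begin{proof}
We begin with $f_0$. Put $\beta:=-\omega'/\omega$, so that $0<\beta<b$ and $0<\beta'\le1/4$. Put also
\[
\chi:=1+\tfrac34b^2(1+r^2)^{-1/4},\qquad\varrho:=r^2\chi/\psi^2 .
\]
Then $\psi\psi'=r\chi$ and $\frac{3r^2}{4(1+r^2)}\le\varrho\le1$. Direct computation gives
\[
\hess f_0=\frac{\varepsilon\omega}{b}
\begin{pmatrix}2&-\frac r\psi\,\beta(2-\varrho)\\[3pt]-\frac r\psi\,\beta(2-\varrho)&\frac{r^2}{\psi^2}(\beta^2-\beta'+2\chi)\end{pmatrix}.
\]
This matrix is positive semidefinite if $2(\beta^2-\beta'+2\chi)\ge\beta^2(2-\varrho)^2$. For $|r|\ge2$, this holds because $\varrho\ge3/5$, so that $(2-\varrho)^2<2$. For $|r|\le2$, it holds because $\chi\ge1+b^2/2$, so that the left-hand side is at least $4\beta^2$. Since $\psi\ge\sqrt{1+r^2}$ and $\omega\le1$, we obtain
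\begin{equation}\label{eq:f0}
0\le\hess f_0\le C_b\,\varepsilon\,g_0 .
\end{equation}

Next, we have
\begin{equation}\label{eq:n}
n:=-\frac{\grad f_0}{\lambda}=\frac{r}{\sqrt{1+r^2}}\left(-\frac2b,\ \frac{\beta r}{b\psi}\right),\qquad|n|\le\sqrt2 .
\end{equation}
Both $|d\log\lambda|$ and $|\nabla e_i|=|\psi'|/\psi$ are at most $C_b/\sqrt{1+r^2}$. Therefore
\begin{equation}\label{eq:slow}
|d\lambda|\le C_b\,\varepsilon,\qquad|\nabla e_i|\le C_b\,\varepsilon\lambda^{-1},\qquad|\nabla Q|\le C_b\,\varepsilon\sigma\lambda^{-3}.
\end{equation}

Let $\gamma=(x,y)$ be a geodesic of $g$, and put $\pi:=(I+y^2Q)\dot x$. The Euler--Lagrange equations are
\begin{equation}\label{eq:geo}
\ddot y=y\,Q(\dot x,\dot x),\qquad\frac{D\pi}{ds}\cdot e_i=\frac{y^2}{2}(\nabla_{e_i}Q)(\dot x,\dot x)\quad(i=1,2).
\end{equation}
By \eqref{eq:slow} and $Q(\dot x,\dot x)\ge\sigma\lambda^{-2}|\dot x|^2/2$, they imply
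\[
(I+y^2Q)\frac{D\dot x}{ds}=-2y\dot y\,Q\dot x+y^2J,\qquad\text{where }|J|\le C_b\,\varepsilon\lambda^{-1}Q(\dot x,\dot x).
\]
Set $W:=(I+y^2Q)^{-1}\grad f_0$ and $G:=\dot y^2+y^2Q(\dot x,\dot x)$. Then
\[
(f\circ\gamma)''=\hess f_0(\dot x,\dot x)+G-2y\dot y\,Q(\dot x,W)+y^2J\cdot W .
\]
We have $|W|\le\sqrt2\lambda$ and $Q(W,W)\le3\sigma$. By the Cauchy--Schwarz inequality, the sum of the last two terms is at most $(\sqrt{3\sigma}+C_b\varepsilon)G$ in absolute value. For small $\varepsilon$, this is at most $2\sqrt\sigma\,G\le G$. Since $g(\dot\gamma,\dot\gamma)=|\dot x|^2+G$, the claim follows from \eqref{eq:f0}.
\end{proof}

After rescaling by $\lambda$, one gradient step will be close to a solution of a scalar differential equation. Define
\begin{align*}
X(u)=(X_1(u),X_2(u))&:=(I+u^2Q_0)^{-1}(0,1)=\frac{(\sigma u^2/2,\ 1+\sigma u^2)}{\det(I+u^2Q_0)},\\
\phi(u)&:=Q_0(X(u),X(u))=\frac12\sum_{i=1}^2\frac{\sigma_i}{(1+\sigma_iu^2)^2}.
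\end{align*}
For $a>0$, let $u_a$ be the solution of
\[
\ddot u=\phi(u)\,u,\qquad u(0)=a,\qquad\dot u(0)=-a .
\]
It exists for all time, because the right-hand side is globally Lipschitz.

\begin{lemma}\label{lem:ode}
Given $\sigma$ and $\nu\in(0,1)$, there are $a_0\in(0,1/3]$ and $t\in[2,\,2/\sqrt{1-\sigma}\,]$ such that
\begin{equation}\label{eq:exit}
|u_{a_0}(t)|<a_0,\qquad|u_{3a_0}(t)|>3a_0,
\end{equation}
and, for all $a\in[a_0,3a_0]$,
\begin{equation}\label{eq:model}
\int_0^tX_1(u_a(s))\,ds>0,\qquad\frac{a^2-u_a(t)^2}{2}+\int_0^tX_2(u_a(s))\,ds>\nu t\,\big(a^2+X_2(a)\big).
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi$ is even, positive, at most $\sigma$, and strictly decreasing in $|u|$. Conservation of energy gives
\[
\dot u_a^2=a^2-2\int_{|u_a|}^a\phi(z)z\,dz\ge(1-\sigma)a^2 .
\]
Thus $u_a$ is strictly decreasing, and it reaches $-a$ at the time
\[
T(a)=\int_{-1}^1\left(1-2\int_{|z|}^1\phi(az')\,z'\,dz'\right)^{-1/2}dz\ \in\ [2,\,2/\sqrt{1-\sigma}\,].
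\]
The function $T$ is strictly decreasing, so $t:=T(2a_0)$ satisfies \eqref{eq:exit}. The first inequality in \eqref{eq:model} holds because $X_1(u)>0$ for $u\ne0$.

As $a_0\to0$, we have $u_a\to0$ uniformly on $[0,3]\supset[0,t]$ for $a\in[a_0,3a_0]$. Since $X_2(0)=1$, the two sides of the second inequality in \eqref{eq:model} are $t+o(1)$ and $\nu t+o(1)$. It therefore holds when $a_0$ is small.
\end{proof}

\begin{theorem}\label{th:counter}
Let $\nu\in(0,1)$ and $\vartheta>2$. There exist a complete metric on $\R^3$, a smooth convex function $f$ that has a minimizer and an $L$-Lipschitz gradient, and a point $p_0$ with the following property. Algorithm~\ref{alg}, with $m=1$ and $t_k=\vartheta/L$, satisfies \eqref{A} at every iteration, but
\[
d(p_k,p_0)\to\infty,\qquad\|v_k\|\ge c_0\,(k+1)^{\alpha-1}\quad(k\ge0),
\]
for some $c_0>0$ and $\alpha\in(0,1)$.
\end{theorem}
\begin{proof}
We use \eqref{eq:ex}. Choose $\sigma$ with $2(1+2\sqrt\sigma)/\sqrt{1-\sigma}\le\vartheta$, and take $a_0$ and $t$ from Lemma~\ref{lem:ode}. Put $L:=\vartheta/t\ge1+2\sqrt\sigma$. We shall choose $b$ large and then $\varepsilon$ small, so that in particular Lemma~\ref{lem:geom} applies.

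By \eqref{eq:n}, we have $n\to(-2/b,1)$ as $r,\theta\to+\infty$. Choose $r_*=r_*(b)\ge2$ such that $|n-(0,1)|\le3/b$ whenever $r,\theta\ge r_*/2$. For $p=(x,y)$ put
\[
\amp(p):=|y|/\lambda(x),\qquad p^+:=\exp_p(-t\grad f(p)),
\]
and let
\[
\Omega:=\{p:\ r\ge r_*,\ \theta\ge r_*,\ a_0\le\amp(p)\le3a_0\}.
\]

\emph{Step 1: a single step from $\Omega$.} Let $p\in\Omega$, let $a=\amp(p)$, and let $\lambda_0$ be the value of $\lambda$ at $p$. By the symmetry $y\mapsto-y$, we may assume that $y>0$. Let $(x(s),y(s))$, $0\le s\le t$, be the geodesic step from $p$ to $p^+$. It has $\dot y(0)=-a\lambda_0$ and $\pi(0)=\lambda_0\,n(x(0))$. Its constant squared speed is
\begin{equation}\label{eq:speed}
\|\grad f(p)\|^2=\lambda_0^2\left(a^2+n\cdot(I+a^2Q_0)^{-1}n\right)\le3\lambda_0^2,
\end{equation}
where $n$ is evaluated at $x(0)$.

We have $\lambda_0\le\sqrt2\,\varepsilon\,r(0)\,\omega(\theta(0))$ and $\psi(r)\ge r$. Hence, for small $\varepsilon$,
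\begin{equation}\label{eq:move}
r(s)\ge r(0)/2,\qquad|\theta(s)-\theta(0)|\le12\,\varepsilon\,\omega(\theta(0))\le\omega(\theta(0))/b .
\end{equation}
In particular, $|n-(0,1)|\le3/b$ along the whole step.

By \eqref{eq:speed}, both $|\dot x|^2$ and $y^2Q(\dot x,\dot x)$ are at most $3\lambda_0^2$. For small $\varepsilon$, \eqref{eq:slow} and \eqref{eq:geo} then give
\[
\left|\frac{\lambda(x(s))}{\lambda_0}-1\right|\le C_b\,\varepsilon,\qquad\left|\frac{De_i}{ds}\right|\le C_b\,\varepsilon,\qquad\left|\frac{D\pi}{ds}\right|\le C_b\,\varepsilon\lambda_0 .
\]
Put $\delta:=1/b+C_b\varepsilon$. Below, the constants in $O(\delta)$ do not depend on $p$, $s$, $b$ or $\varepsilon$. The last estimates show that the components of $\pi/\lambda_0$ are $(0,1)+O(\delta)$. The function $U:=y/\lambda_0$ is bounded by $1+\sqrt3\,t$. From $\dot x=(I+y^2Q)^{-1}\pi$ and \eqref{eq:geo} we obtain
\[
\dot x/\lambda_0=X(U)+O(\delta),\qquad\ddot U=\phi(U)U+O(\delta),\qquad U(0)=a,\quad\dot U(0)=-a .
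\]
Gronwall's inequality gives $U=u_a+O(\delta)$ on $[0,t]$. Since $\frac{d}{ds}f_0(x(s))=-\lambda\,n\cdot\dot x$, it follows that
\begin{align*}
\dot x/\lambda_0&=X(u_a)+O(\delta),\\
\amp(p^+)&=|u_a(t)|+O(\delta),\\
\lambda_0^{-2}\,[f(p)-f(p^+)]&=\frac{a^2-u_a(t)^2}{2}+\int_0^tX_2(u_a(s))\,ds+O(\delta),\\
\lambda_0^{-2}\,\|\grad f(p)\|^2&=a^2+X_2(a)+O(\delta).
\end{align*}

By compactness, the inequalities \eqref{eq:exit}, \eqref{eq:model} and $X_2(u_a(s))>0$ hold with a positive margin, uniformly in $a\in[a_0,3a_0]$ and $s\in[0,t]$. This margin does not depend on $b$ or $\varepsilon$. We now fix $b$ large and then $\varepsilon$ small. There is then $c_1\in(0,1)$ such that every $p=(r,\theta,y)\in\Omega$ satisfies:
\begin{enumerate}
\item[(i)] $f(p^+)\le f(p)-\nu t\|\grad f(p)\|^2$;
\item[(ii)] $\amp(p^+)<a_0$ if $\amp(p)=a_0$, and $\amp(p^+)>3a_0$ if $\amp(p)=3a_0$;
\item[(iii)] $r^+\ge r+c_1\lambda(x)$ and $\theta<\theta^+\le\theta+\omega(\theta)/b$, the last bound coming from \eqref{eq:move}.
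\end{enumerate}

\emph{Step 2: an orbit that stays in $\Omega$.} We use a standard shooting argument. Let $x_0=(r_*,r_*)$ and $p_0=(x_0,a\lambda(x_0))$ with $a\in[a_0,3a_0]$, and let $p_{k+1}=p_k^+$. Each $p_k$ depends continuously on $a$. By (iii), the orbit can leave $\Omega$ only because $\amp(p_k)$ leaves $[a_0,3a_0]$.

Let $I_+$ be the set of $a$ for which the first exit is above this interval, and $I_-$ the set for which it is below. These sets are disjoint, and (ii) gives $3a_0\in I_+$ and $a_0\in I_-$. Suppose that $a\in I_+$ has exit index $k$. Then (ii) forces $\amp(p_j)>a_0$ for all $j<k$. These strict inequalities and $\amp(p_k)>3a_0$ persist under small changes of $a$, and together they force the first exit to be above. Thus $I_+$ is relatively open, and so is $I_-$ by the same argument. Since $[a_0,3a_0]$ is connected, some $a$ lies in neither set. Its orbit stays in $\Omega$, and by (i) it satisfies \eqref{A} at every step.

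\emph{Step 3: divergence.} Consider this orbit. Since $\beta<b$ and $\omega\le1$, (iii) gives
\[
\frac1{\omega(\theta_{k+1})}\le\frac{e^{\omega(\theta_k)}}{\omega(\theta_k)}\le\frac1{\omega(\theta_k)}+2 .
\]
Hence $\omega(\theta_k)\ge1/(K+2k)$, where $K:=1/\omega(\theta_0)$. Using (iii) again,
\[
r_{k+1}\ge r_k\left(1+\frac{c_1\varepsilon}{K+2k}\right).
\]
So $r_k\ge c_2(k+1)^\alpha$ for $\alpha:=c_1\varepsilon/2$ and some $c_2>0$. Finally, $d(p_k,p_0)\ge r_k-r_0\to\infty$, and
\[
\|v_k\|\ge|y_k|\ge a_0\,\varepsilon\,r_k\,\omega(\theta_k)\ge c_0(k+1)^{\alpha-1}
\]
for some $c_0>0$.
\end{proof}

\begin{remark}
Multiplying $f$ by a positive constant, we can give the stepsize $t=\vartheta/L$ in Theorem~\ref{th:counter} any prescribed value. The adaptive rule of \cite{FLP} started at $t$, and its Armijo-type rule with trial value $t$, accept this stepsize at every iteration. The set $\A$ contains the minimizers of $f$, yet $\{p_k\}$ has no cluster point and $N\min_{k\le N}\|v_k\|\to\infty$. For these two rules, the curvature hypothesis therefore cannot simply be deleted from the convergence theorem of \cite{FLP} or from \eqref{eq:old}. The example also shows that the cluster point hypothesis of \cite{WWLY,WWL} does not follow from convexity, smoothness, sufficient decrease and the existence of a minimizer.
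\end{remark}

\section{Conclusions}\label{sec:con}

For convex objectives with Lipschitz gradients, the steepest descent method converges at the Euclidean rate on every complete Riemannian manifold, provided that $\A\ne\emptyset$ and the stepsizes stay below $2/L$ or pass test \eqref{B}. For larger stepsizes that satisfy only the sufficient decrease condition, both convergence and the rate $O(1/N)$ can fail. In that regime, the optimal exponent lies between those of Proposition~\ref{prop:noB} and Theorem~\ref{th:counter}, and we have not determined it. Our proof uses both convexity and the Lipschitz condition, so it does not cover the quasi-convex, continuously differentiable objectives of the asymptotic theorem in \cite{FLP}. A curvature-free result for that class remains to be found.

\end{document}
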